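\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\nrm}[1]{\|#1\|_2}

\begin{document}

\title{Near-Optimal Iteration Bounds for Generalized Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized orthogonal matching pursuit (gOMP) adds $S$ indices to its support estimate per iteration, and $S=1$ gives orthogonal matching pursuit (OMP). We bound the number of iterations it needs to recover a $K$-sparse signal under the restricted isometry property with an arbitrary constant $\delta<1$. Let $\kappa=\frac{1+\delta}{1-\delta}$. We prove that $K+\lfloor (c(\delta)-1)K/S\rfloor$ iterations suffice, where $c(\delta)\le 4\kappa$ for all $\delta$ and $c(\delta)=\kappa+\mathcal O(\delta^2\ln^2\frac1\delta)$ as $\delta\to0$. We also construct instances that need $(\kappa-o(1))K/S$ iterations. The worst-case cost of OMP for large $K$ is therefore $(1+2\delta+o(\delta))K$ iterations for small $\delta$, and is determined within a factor of four for every $\delta$. Earlier guarantees for all $K$-sparse signals with $\delta$ independent of $K$ required more than $2.77K$ iterations. Finally, for every $S\ge2$, we show that $K$ iterations suffice under $\delta_{(S+1)K}\le\frac17$, which confirms a conjecture of Xu. The upper bounds extend to noisy measurements.
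\end{abstract}

\section{Introduction}\label{sec:int}

Orthogonal matching pursuit (OMP)~\cite{pati,tropp} estimates a vector $\mb x\in\mathcal R^n$ with at most $K$ non-zero entries from the data
\begin{equation}\label{eq:model}
\mb y=\bPhi\mb x+\mb v,
\end{equation}
where $\bPhi\in\mathcal R^{m\times n}$ is known and $\mb v$ is noise. It alternates between selecting the column that best matches the residual and refitting $\mb y$ on all selected columns. Generalized OMP (gOMP)~\cite{gomp}, also studied as the orthogonal super greedy algorithm~\cite{liu} and as orthogonal multi-matching pursuit~\cite{xu}, selects the $S$ best columns at once. Table~\ref{tab:gomp} specifies the algorithm. Ties may be broken arbitrarily, and if fewer than $S$ indices remain, all of them are taken.

\begin{table}[t]
\centering
\caption{gOMP Run for $N$ Iterations}\label{tab:gomp}
\begin{tabular}{ll}
\hline
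\textbf{Input} & $\bPhi$, $\mb y$, and positive integers $K$, $S$, $N$.\\
\textbf{Initialize} & $T^0=\emptyset$, $\mb r^0=\mb y$.\\
\textbf{For} $k=1,\dots,N$ & $\Lambda^k=$ the $S$ indices $i\notin T^{k-1}$ with the largest $|(\bPhi'\mb r^{k-1})_i|$,\\
& $T^k=T^{k-1}\cup\Lambda^k$,\\
& $\hat{\mb x}^k=$ the minimizer of $\nrm{\mb y-\bPhi\mb u}$ over $supp(\mb u)\subseteq T^k$,\\
& $\mb r^k=\mb y-\bPhi\hat{\mb x}^k$.\\
\textbf{Output} & the least squares fit $\hat{\mb x}$ on the positions of the $K$ largest magnitudes in $\hat{\mb x}^N$.\\
\hline
\end{tabular}
\end{table}

Guarantees that hold for all sparse signals are usually expressed through the restricted isometry property (RIP)~\cite{candes}. The restricted isometry constant (RIC) $\delta_\ell$ is the least $\delta\ge0$ for which
\begin{equation}
(1-\delta)\nrm{\mb u}^2\le\nrm{\bPhi\mb u}^2\le(1+\delta)\nrm{\mb u}^2
\end{equation}
whenever $\mb u$ has at most $\ell$ non-zero entries. Given a bound $\delta<1$ on the RIC, we write $\kappa=\frac{1+\delta}{1-\delta}$. Without noise, each iteration of gOMP finds a support index if $\delta_{SK+1}<(K/S+1)^{-1/2}$~\cite{wen,chen}. For OMP this is the sharp condition for success in $K$ iterations~\cite{mo}. An analysis with an RIC independent of $K$ must therefore tolerate wrong selections.

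Zhang~\cite{zhang} gave the first such analysis, proving that $30K$ iterations of OMP suffice under $\delta_{31K}<\frac13$; see also~\cite{foucart,cdd}. The smallest constant we know of is due to Wang and Shim~\cite{ws}. They obtained exact recovery in $\lceil c_{\rm WS}K\rceil$ iterations under $\delta_{\lfloor(c_{\rm WS}+1)K\rfloor}\le\delta$, where
\begin{equation}\label{eq:ws}
c_{\rm WS}=-4\kappa\ln\left(\frac12-\sqrt{\frac{\delta}{2+2\delta}}\right).
\end{equation}
This constant always exceeds $4\ln2\approx2.77$ and grows like $\kappa\ln\kappa$. Livshitz and Temlyakov~\cite{lt} reached $(1+\varepsilon)K$ iterations for signals whose non-zero entries are random or of comparable magnitude. For large $\kappa$, the known upper and lower bounds for OMP differ by a logarithmic factor~\cite{somani}. A support of size $\mathcal O(\kappa K)$ was achieved by Axiotis and Sviridenko~\cite{as} with a different algorithm. Under a complexity hypothesis, no polynomial-time algorithm for sparse least squares improves the exponent of $\kappa$~\cite{lmw}.

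For general $S$, Xu~\cite{xu} proved exact recovery in $\max\{K,8K/S\}$ iterations under $\delta_{9K}\le\frac1{10}$ and a spark condition. Wang, Kwon, Li and Shim~\cite{wkls} proved stable recovery in $\max\{K,\lfloor 8K/S\rfloor\}$ iterations under
\begin{equation}\label{eq:old}
\delta_{\max\{9,S+1\}K}\le\tfrac18 .
\end{equation}
Both results give $K$ iterations once $S\ge8$. Xu conjectured that $S=2$ is already enough for some absolute bound on the RIC.

This paper shows that gOMP needs at most $K+\lfloor(c(\delta)-1)K/S\rfloor$ iterations, for an explicit function $c(\delta)$ defined on all of $(0,1)$. We improve on the results above in three ways.
\begin{enumerate}[i)]
\item For small $\delta$, OMP recovers every $K$-sparse signal in $(1+2\delta+\mathcal O(\delta^2\ln^2\frac1\delta))K$ iterations. The coefficient $2$ cannot be lowered.
\item For every $\delta<1$, OMP needs at most $4\kappa K$ iterations. This removes the logarithm from~\eqref{eq:ws} and is optimal within a factor of four.
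\item For every $S\ge2$, gOMP achieves stable recovery in $K$ iterations under $\delta_{(S+1)K}\le\frac17$. This condition is weaker than~\eqref{eq:old}, and the case $S=2$ is Xu's conjecture (for real matrices, as everywhere in this paper). The admissible RIC tends to $1$ as $S$ grows.
\end{enumerate}
The proofs in~\cite{zhang,ws,xu,wkls} split the signal into dyadic pieces and induct on the number of missing indices. We instead treat the whole run at once, through the QR factorization of the selected columns.

Our notation follows~\cite{wkls}. We put $T=supp(\mb x)$ and $\Gamma^k=T\setminus T^k$. A prime on a matrix or vector denotes the transpose, and a set used as a subscript selects entries or columns. For matrices, $\|\cdot\|$ is the spectral norm. The angle between two non-zero real vectors is $\angle(\cdot,\cdot)\in[0,\pi]$.

Section~\ref{sec:results} states the results and compares them with earlier bounds. Section~\ref{sec:proof} proves the two upper bounds, and Section~\ref{sec:conclusion} lists what remains open. The auxiliary proofs and the lower bound construction are in the appendices.

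\section{Sparse Recovery with gOMP}\label{sec:results}

\subsection{Main Results}

For $\delta\in(0,1)$ and a noise parameter $\eta\in[0,1)$, define
\begin{equation}\label{eq:c}
\theta(s)=\frac{\delta\ln s}{2\sqrt{1-\delta^2}}+\arcsin\eta,
\qquad
c(\delta,\eta)=\kappa\min_{s\ge1,\ \theta(s)<\pi/2}\left(\frac{1+1/s}{\cos\theta(s)}\right)^2,
\end{equation}
and let $c(\delta)=c(\delta,0)$. The choices $s=1$ and $s=\delta^{-2}$ give, respectively,
\begin{equation}\label{eq:cbounds}
c(\delta,\eta)\le\frac{4\kappa}{1-\eta^2},
\qquad
c(\delta)=\kappa+\mathcal O\left(\delta^2\ln^2\tfrac1\delta\right)\quad(\delta\to0).
\end{equation}
The second choice also shows that $c(\delta,\eta)\to1$ as $\delta,\eta\to0$. Our first result bounds the residual.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$, $\eta\in[0,1)$ and
\begin{equation}\label{eq:N}
N=K+\left\lfloor\frac{(c(\delta,\eta)-1)K}{S}\right\rfloor .
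\end{equation}
If $\delta_{SN+K}\le\delta$, then for every $K$-sparse $\mb x$ and every $\mb v$ in~\eqref{eq:model},
\begin{equation}\label{eq:concl}
\mb r^N=\mb 0\qquad\text{or}\qquad \eta\nrm{\mb r^N}<\nrm{\mb v}.
\end{equation}
\end{theorem}

For $\eta>0$, \eqref{eq:concl} gives $\nrm{\mb r^N}\le\nrm{\mb v}/\eta$. For $\mb v=\mb 0$ and any $\eta\ge 0$, it gives $\mb r^N=\mb 0$, and then $\hat{\mb x}^N=\mb x$ by the RIP.

When $S\ge2$, an iteration that finds several support indices can compensate for one that finds none. This allows us to remove the second term of~\eqref{eq:N}.

\begin{theorem}[Recovery in $K$ iterations]\label{thm:K}
Let $\delta\in(0,1)$ and $\eta\in[0,1)$. Suppose that
\begin{equation}\label{eq:Kcond}
c(\delta,\eta)\left(1+\frac1{2\lambda}\right)^2\left(\frac1\sigma+\frac{\lambda(\sigma-1)(\delta+\eta)^2}{S}\right)<1
\end{equation}
for some real $\sigma\in[1,S]$ and $\lambda>0$. If $\delta_{(S+1)K}\le\delta$, then \eqref{eq:concl} holds with $N=K$ for every $K$-sparse $\mb x$ and every $\mb v$. Condition~\eqref{eq:Kcond} can be met in each of the following cases:
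\begin{enumerate}[i)]
\item $S\ge2$, $\delta=\frac17$, $\eta=\frac1{250}$;
\item $S\ge2$, $\delta=\frac18$, $\eta=\frac1{25}$;
\item $S\ge6$, $\delta=\frac14$, $\eta=\frac1{50}$;
\item $S\ge20\,c(\delta,\eta)^2$ and $\delta+\eta\le1$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}, and the four cases are checked in Section~\ref{sec:num}. A standard argument turns the residual bound into an error bound.

\begin{theorem}[Stability]\label{thm:stable}
Under the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:K} with $\eta>0$,
\[
\nrm{\hat{\mb x}^N-\mb x}\le\mu\nrm{\mb v},\qquad \nrm{\hat{\mb x}-\mb x}\le C\nrm{\mb v},
\]
where $\mu=(1+\eta^{-1})/\sqrt{1-\delta}$ and $C=2\mu\sqrt\kappa+2/\sqrt{1-\delta}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:stable}.
\end{proof}

For OMP without noise, the order of the RIP can be reduced further.

\begin{corollary}\label{cor:omp}
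Let $N=\lfloor c(\delta)K\rfloor$. If $\delta_{N+1}\le\delta$, then OMP recovers every $K$-sparse $\mb x$ from $\bPhi\mb x$ within $N$ iterations.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:stable}.
\end{proof}

The next result shows that the factor $\kappa$ in~\eqref{eq:c} is necessary for every $\delta$.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $\delta\in(0,1)$, $S\ge1$ and $c'<\kappa$. For all sufficiently large $K$, there are a matrix $\bPhi$ with $\delta_\ell\le\delta$ for every $\ell$ and a $K$-sparse $\mb x$ such that gOMP, applied to $\mb y=\bPhi\mb x$, has $\mb r^k\ne\mb 0$ for all $k\le c'K/S$. This holds however ties are broken.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{remark}[Comparison with previous results for gOMP]
Assume~\eqref{eq:old} and take $\delta=\frac18$, $\eta=\frac1{25}$. The $\max\{K,\lfloor8K/S\rfloor\}$ iterations of~\cite{wkls} are then replaced by at most $1.46K$ iterations for $S=1$ and by $K$ iterations for all $S\ge2$. Theorem~\ref{thm:stable} gives $\mu\le28$ and $C\le66$, whereas~\cite{wkls} reports $\mu\le52$ and $C\le110$ for an RIC of $0.05$. The noise-free statements in~\cite{xu,wkls} use the RIP orders $9K$ and $7K$. For large $S$ these are below our order $(S+1)K$, which is that of~\eqref{eq:old}.
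\end{remark}

\begin{remark}[Comparison with previous results for OMP]
We have $c(\delta)<c_{\rm WS}$ for every $\delta$. Indeed, $c(\delta)<1.43$ for $\delta\le\frac18$, and $c_{\rm WS}>4\kappa$ for $\delta\ge\frac18$. As an example, \cite{ws} requires an RIC of $2\cdot10^{-5}$ for $\lceil2.8K\rceil$ iterations, while Corollary~\ref{cor:omp} gives $2.15K$ iterations with an RIC of $\frac14$. The corollary also yields the $(1+\varepsilon)K$ bound of~\cite{lt} with no assumption on the non-zero entries.
\end{remark}

\begin{remark}[Optimality]
By Corollary~\ref{cor:omp} and Theorem~\ref{thm:lower}, the worst-case number of OMP iterations divided by $K$ lies asymptotically in $[\kappa,c(\delta)]$. Both endpoints equal $1+2\delta+o(\delta)$, and their ratio is at most $4$. Lower bounds of order $\kappa K$ for large $\kappa$ were known before~\cite{fkt,somani,as}. Theorem~\ref{thm:lower} has leading constant one for every $\delta$, which is what the small-$\delta$ conclusion requires. As in~\cite{wkls,ws}, columns are not required to have exactly unit norm.

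The term $K$ in~\eqref{eq:N} is also necessary. Let $\bPhi$ be block diagonal with $K$ blocks, each with columns $\mb e_1,\mb e_2+\varepsilon\mb e_1,\dots,\mb e_S+\varepsilon\mb e_1$, where $\mb e_1,\dots,\mb e_S$ is the standard basis of $\mathcal R^S$ and $0<\varepsilon<1$. Give the first column of block $j$ the coefficient $(\varepsilon/2)^j$. Then iteration $j$ selects exactly block $j$, while all RICs tend to $0$ with $\varepsilon$. Hence, for large $K$ and $\eta=0$, \eqref{eq:N} is optimal within a factor of five for all $S$ and $\delta$.
\end{remark}

\begin{remark}[Non-sparse signals]
Nothing is assumed about $\mb v$. For $\eta>0$, Theorems~\ref{thm:main} and~\ref{thm:K} therefore give
$\nrm{\mb r^N}\le\eta^{-1}\min_{\|\mb u\|_0\le K}\nrm{\mb y-\bPhi\mb u}$
for every $\mb y\in\mathcal R^m$.
\end{remark}

\subsection{Numerical Values}\label{sec:num}

Table~\ref{tab:c} evaluates~\eqref{eq:c} at the listed values of $s$. Table~\ref{tab:K} verifies cases i)--iii) of Theorem~\ref{thm:K}: in each row, the product of the last two entries is less than $1$. Only the smallest $S$ has to be checked, since the left side of~\eqref{eq:Kcond} decreases with $S$. For case iv), take $\sigma=4c(\delta,\eta)$ and $\lambda=\frac32$. The left side of~\eqref{eq:Kcond} is then at most $\frac{16}{9}(\frac14+\frac3{10})=\frac{44}{45}$.

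\begin{table}[ht]
\centering
\caption{Number of OMP Iterations Divided by $K$}\label{tab:c}
\begin{tabular}{lcccc}
\hline
$\delta$ & $1/8$ & $1/4$ & $1/3$ & $1/2$\\
\hline
$c_{\rm WS}$ of~\cite{ws} (rounded) & $6.8$ & $11.3$ & $15.4$ & $28.7$\\
Upper bound on $c(\delta)$ & $1.43$ & $2.15$ & $2.87$ & $5.41$\\
Lower bound $\kappa$ & $9/7$ & $5/3$ & $2$ & $3$\\
Value of $s$ used & $55$ & $20$ & $12$ & $5$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Verification of Condition~\eqref{eq:Kcond}}\label{tab:K}
\begin{tabular}{cccccccc}
\hline
$S$ & $\delta$ & $\eta$ & $s$ & $\sigma$ & $\lambda$ & $c(\delta,\eta)$ & Other two factors\\
\hline
$2$ & $1/7$ & $1/250$ & $50$ & $2$ & $7$ & $<1.508$ & $<0.661$\\
$2$ & $1/8$ & $1/25$ & $55$ & $2$ & $6$ & $<1.454$ & $<0.683$\\
$6$ & $1/4$ & $1/50$ & $20$ & $6$ & $2$ & $<2.179$ & $<0.451$\\
\hline
\end{tabular}
\end{table}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:K}}\label{sec:proof}

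\subsection{Preliminaries}

Both proofs are by contradiction. Throughout this section we assume that $\delta_{SN+K}\le\delta$ and that \eqref{eq:concl} fails, that is,
\begin{equation}\label{eq:fail}
\mb r^N\ne\mb 0\qquad\text{and}\qquad\nrm{\mb v}\le\eta\nrm{\mb r^N}.
\end{equation}
Then $\nrm{\mb r^N}>\nrm{\mb v}$, so $\Gamma^N\neq\emptyset$ and every iteration has selected $S$ indices. We write $c=c(\delta,\eta)$ and fix a minimizer $s$ in~\eqref{eq:c}.

Partition $A=T\cup T^N$ into the blocks
\[
B_k=\Lambda^{k+1}\quad(0\le k<N),\qquad B_N=\Gamma^N,
\]
and let $b_k=|B_k\cap T|$. Order the columns of $\bPhi_A$ block by block and factor $\bPhi_A=\mb Q\mb U$, where $\mb Q$ has orthonormal columns and $\mb U$ is upper triangular. Since $|A|\le SN+K$, the squared singular values of $\mb U$ lie in $[1-\delta,1+\delta]$. Put
\[
\mb e=\mb Q'\mb v,\qquad \mb v_\perp=\mb v-\mb Q\mb e,\qquad \mb w=\mb Q'\mb y=\mb U\mb x_A+\mb e .
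\]
Let $\mb w_k$ be the part of $\mb w$ in block $B_k$, and let $\mb w^{[k]}$ be $\mb w$ with the blocks before $B_k$ set to zero. For $0\le k\le N$,
\begin{equation}\label{eq:res}
\mb r^k=\mb Q\mb w^{[k]}+\mb v_\perp,\qquad \mb g^k:=\bPhi_A'\mb r^k=\mb U'\mb w^{[k]}.
\end{equation}

We record three consequences. First, $\mb g^k$ vanishes on the blocks before $B_k$, and
\begin{equation}\label{eq:greedy}
\nrm{\mb g^k_{B_k}}^2\le(1+\delta)\nrm{\mb w_k}^2,\qquad
|g^k_i|^2\le\frac{1+\delta}{S}\nrm{\mb w_k}^2\quad(i\in B_l,\ l>k).
\end{equation}
The first bound holds because $\mb g^k_{B_k}$ is the transpose of a diagonal block of $\mb U$ applied to $\mb w_k$. The second follows from the first, since the selection rule makes each of the $S$ entries of $\mb g^k_{B_k}$ at least as large in magnitude as $g_i^k$.

Second, every $\mb w_k$ is non-zero. Otherwise \eqref{eq:greedy} gives $\mb g^k=\mb 0$, so $\nrm{\mb r^k}^2=\langle\mb r^k,\mb y\rangle=\langle\mb r^k,\mb v\rangle$. This implies $\nrm{\mb r^N}\le\nrm{\mb r^k}\le\nrm{\mb v}$, contrary to~\eqref{eq:fail}.

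Third, \eqref{eq:fail} and~\eqref{eq:res} give $\nrm{\mb e}^2+\nrm{\mb v_\perp}^2\le\eta^2(\nrm{\mb w_N}^2+\nrm{\mb v_\perp}^2)$, and hence
\begin{equation}\label{eq:noise}
\nrm{\mb e}\le\eta\nrm{\mb w_N}.
\end{equation}

We will also use two facts about matrices. The first says that rescaling a triangular matrix by increasing weights does not worsen its conditioning, and turns its images only slowly.

\begin{proposition}\label{prop:rot}
Let $\mb U$ be real and upper triangular with squared singular values in $[1-\delta,1+\delta]$. Let $\mb D$ be diagonal with positive non-decreasing entries, and set $\mb F(t)=\mb D^t\mb U\mb D^{-t}$. For every real $\mb z\ne\mb 0$ and every $t\ge1$,
\[
\nrm{\mb F(t)\mb z}\ge\sqrt{1-\delta}\,\nrm{\mb z},\qquad
\angle\big(\mb F(t)\mb z,\mb F(1)\mb z\big)\le\frac{\delta\ln t}{2\sqrt{1-\delta^2}} .
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:rot}.
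\end{proof}

The second is the classical inequality of Wielandt~\cite{hj}.

\begin{proposition}\label{prop:wie}
If $\mb U$ is square with squared singular values in $[1-\delta,1+\delta]$ and $\mb z_1\perp\mb z_2$, then
$|\langle\mb U\mb z_1,\mb U\mb z_2\rangle|\le\delta\nrm{\mb U\mb z_1}\nrm{\mb U\mb z_2}$.
\end{proposition}

\subsection{Outline of Proof}

The idea is to rescale the blocks of $\mb w$ so that each iteration contributes a prescribed amount of energy, and then to bound the total energy by a sum over the support alone.

Fix a starting block $k_0\in\{0,\dots,N\}$, an exponent $p\in[0,s)$, and numbers $\sigma_k\in[1,S]$. From now on, block indices range over $k_0,\dots,N$. Put $a_{k_0-1}=0$ and
\[
\nu_k=\sqrt{\frac{1+\delta}{\sigma_k}}\,\nrm{\mb w_k},\qquad
a_k=\max_{k_0\le j\le k}\nu_j^{-1/(1+p)},\qquad
\omega_k=a_k^{-2p},\qquad
q_k=1-\Big(\frac{a_{k-1}}{a_k}\Big)^{s-p}.
\]
The $a_k$ are non-decreasing, the $\omega_k$ are non-increasing, and $0\le q_k\le1$. Since $\nu_k\ge a_k^{-1-p}$, the rescaled energy satisfies
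\begin{equation}\label{eq:Ylow}
Y:=(1+\delta)\sum_k a_k^2\nrm{\mb w_k}^2=\sum_k\sigma_ka_k^2\nu_k^2\ \ge\ \sum_k\sigma_k\omega_k .
\end{equation}
We will prove the upper bound
\begin{equation}\label{eq:Yup}
Y\le\frac{c}{(1-p/s)^2}\sum_{k:\,b_k\ge1}\omega_k\big(b_k+(\sigma_k-1)q_k\big).
\end{equation}
We will also prove that a first block without support indices carries little energy:
\begin{equation}\label{eq:first}
\sigma_{k_0}\omega_{k_0}\le(\delta+\eta)^2\,Y\qquad\text{if }b_{k_0}=0 .
\end{equation}
The two theorems follow from these inequalities with different parameters.

\vspace{1mm}
\noindent\textbf{1) Theorem~\ref{thm:main}:}
Take $k_0=0$ and $p=0$, so that $\omega_k=1$. Let $\sigma_k=1$ if $b_k\ge1$, and $\sigma_k=S$ otherwise. Then \eqref{eq:Yup} gives $Y\le cK$. At most $K$ of the $N+1$ blocks meet $T$, so \eqref{eq:Ylow} and~\eqref{eq:N} give
\[
Y\ge K+S(N+1-K)>K+(c-1)K=cK,
\]
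a contradiction.

\vspace{1mm}
\noindent\textbf{2) Theorem~\ref{thm:K}:}
Here $N=K$. Let $k_0$ be the largest $k\le K$ with $|\Gamma^k|\le K-k$. It exists because $k=0$ qualifies, and $k_0<K$ because $\Gamma^K\ne\emptyset$. We have
\begin{equation}\label{eq:prefix}
\sum_{k=k_0}^{l}b_k\le l-k_0\qquad(k_0\le l\le K).
\end{equation}
Indeed, for $l<K$ the sum equals $|\Gamma^{k_0}|-|\Gamma^{l+1}|$, and $|\Gamma^{l+1}|\ge K-l$ by the maximality of $k_0$. For $l=K$ it equals $|\Gamma^{k_0}|$. In particular, $b_{k_0}=0$.

Take $\sigma_{k_0}=S$, $\sigma_k=\sigma$ for $k>k_0$, and $p=s/(2\lambda+1)$. Then $(1-p/s)^{-1}=1+\frac1{2\lambda}$, and $q_k=1-(\omega_k/\omega_{k-1})^\lambda$ for $k>k_0$. Since the $\omega_k$ are non-increasing, summation by parts with~\eqref{eq:prefix}, followed by~\eqref{eq:Ylow}, gives
\begin{equation}\label{eq:sum1}
\sum_{k>k_0}\omega_kb_k\le\sum_{k>k_0}\omega_k\le\frac Y\sigma .
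\end{equation}
Moreover,
\begin{equation}\label{eq:sum2}
\sum_{k>k_0}\omega_kq_k
\overset{(a)}{\le}\lambda\sum_{k>k_0}(\omega_{k-1}-\omega_k)
\le\lambda\omega_{k_0}
\overset{(b)}{\le}\frac{\lambda(\delta+\eta)^2}{S}\,Y,
\end{equation}
where (a) uses $1-t^\lambda\le\lambda\ln(1/t)\le\lambda(1/t-1)$ for $0<t\le1$, and (b) is~\eqref{eq:first}. Insert \eqref{eq:sum1} and~\eqref{eq:sum2} into~\eqref{eq:Yup} and divide by $Y>0$. It follows that the left side of~\eqref{eq:Kcond} is at least $1$, a contradiction.

\vspace{1mm}
It remains to establish \eqref{eq:Yup} and~\eqref{eq:first}. In both proofs, a bar denotes restriction to the blocks $B_{k_0},\dots,B_N$. By triangularity,
\[
\bar{\mb w}=\bar{\mb U}\bar{\mb x}+\bar{\mb e},\qquad \bar{\mb g}^k=\bar{\mb U}'\bar{\mb w}^{[k]}\quad(k\ge k_0).
\]
The matrices $\bar{\mb U}$ and $\bar{\mb U}^{-1}$ are submatrices of $\mb U$ and $\mb U^{-1}$, so the squared singular values of $\bar{\mb U}$ also lie in $[1-\delta,1+\delta]$.

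\subsection{Proof of \eqref{eq:Yup}}

Let $\mb D$ be the diagonal matrix equal to $a_k$ on block $B_k$, and define
\[
\mb F(t)=\mb D^t\bar{\mb U}\mb D^{-t},\qquad
\mb u=\mb D\bar{\mb w},\qquad
\mb z=\mb D\bar{\mb x},\qquad
\mb h=\mb F(s)'\mb u .
\]
Note that $Y=(1+\delta)\nrm{\mb u}^2$ and that $\mb z$ is supported on $\Gamma^{k_0}$. We bound $\nrm{\mb h_{\Gamma^{k_0}}}$ from both sides.

\vspace{1mm}
\noindent\textbf{1) Lower bound for $\nrm{\mb h_{\Gamma^{k_0}}}$:}
We have $\mb u=\mb F(1)\mb z+\mb D\bar{\mb e}$, and \eqref{eq:noise} gives
\[
\nrm{\mb D\bar{\mb e}}\le a_N\nrm{\mb e}\le\eta\,a_N\nrm{\mb w_N}\le\eta\nrm{\mb u}.
\]
Hence $\mb z\ne\mb 0$ and $\angle(\mb u,\mb F(1)\mb z)\le\arcsin\eta$. Proposition~\ref{prop:rot} and the triangle inequality for angles give $\angle(\mb u,\mb F(s)\mb z)\le\theta(s)<\pi/2$. Therefore
\[
\nrm{\mb z}\nrm{\mb h_{\Gamma^{k_0}}}\ge\langle\mb z,\mb h\rangle=\langle\mb F(s)\mb z,\mb u\rangle\ge\sqrt{1-\delta}\,\nrm{\mb z}\nrm{\mb u}\cos\theta(s),
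\]
which yields
\begin{equation}\label{eq:hlow}
Y\le\frac{\kappa}{\cos^2\theta(s)}\nrm{\mb h_{\Gamma^{k_0}}}^2 .
\end{equation}

\vspace{1mm}
\noindent\textbf{2) Upper bound for $\nrm{\mb h_{\Gamma^{k_0}}}$:}
By telescoping, $\mb D^{s+1}\bar{\mb w}=\sum_j(a_j^{s+1}-a_{j-1}^{s+1})\bar{\mb w}^{[j]}$. Since $\mb h=\mb D^{-s}\bar{\mb U}'\mb D^{s+1}\bar{\mb w}$, for $i\in B_k$ we obtain
\begin{equation}\label{eq:hi}
h_i=a_k^{-s}\sum_{j=k_0}^k(a_j^{s+1}-a_{j-1}^{s+1})\,g_i^j .
\end{equation}
Let $M=\frac{s+1}{s-p}$. If $a_j>a_{j-1}$, then $\nu_j=a_j^{-1-p}$, and so
\[
(a_j^{s+1}-a_{j-1}^{s+1})\,\nu_j\le(s+1)\int_{a_{j-1}}^{a_j}t^{s-1-p}\,dt=M(a_j^{s-p}-a_{j-1}^{s-p}).
\]
The same inequality is trivial if $a_j=a_{j-1}$. Thus \eqref{eq:hi} implies
\[
|h_i|\le Ma_k^{-p}\sum_{j=k_0}^k\frac{a_j^{s-p}-a_{j-1}^{s-p}}{a_k^{s-p}}\cdot\frac{|g_i^j|}{\nu_j}.
\]
The sum is a convex combination of the numbers $|g_i^j|/\nu_j$, in which $j=k$ has weight $q_k$. By~\eqref{eq:greedy} and $\sigma_j\le S$, we have $|g_i^j|\le\nu_j$ for $j<k$. Convexity of the square now gives
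\[
h_i^2\le M^2\omega_k\left(1-q_k+q_k\frac{|g_i^k|^2}{\nu_k^2}\right).
\]
Also, $\sum_{i\in B_k}|g_i^k|^2\le\sigma_k\nu_k^2$ by~\eqref{eq:greedy}. Hence, whenever $b_k\ge1$,
\[
\sum_{i\in B_k\cap T}h_i^2\le M^2\omega_k\big((1-q_k)b_k+q_k\sigma_k\big)\le M^2\omega_k\big(b_k+(\sigma_k-1)q_k\big).
\]
Sum over these $k$ and apply~\eqref{eq:hlow}. Since $\kappa M^2/\cos^2\theta(s)=c/(1-p/s)^2$, we arrive at~\eqref{eq:Yup}.

\subsection{Proof of \eqref{eq:first}}

Let $\mb\Pi$ be the coordinate projection onto block $B_{k_0}$. By triangularity, $\mb z_1=\bar{\mb U}^{-1}\mb\Pi\bar{\mb U}\bar{\mb x}$ is supported on $B_{k_0}$. Since $b_{k_0}=0$, it is orthogonal to $\bar{\mb x}$, and Proposition~\ref{prop:wie} gives
\[
\nrm{\mb\Pi\bar{\mb U}\bar{\mb x}}^2=\langle\bar{\mb U}\mb z_1,\bar{\mb U}\bar{\mb x}\rangle\le\delta\nrm{\mb\Pi\bar{\mb U}\bar{\mb x}}\nrm{\bar{\mb U}\bar{\mb x}} .
\]
Let $\tilde{\mb w}$ be the multiple of $\bar{\mb U}\bar{\mb x}$ nearest to $\bar{\mb w}$. The last display implies $\nrm{\mb\Pi\tilde{\mb w}}\le\delta\nrm{\tilde{\mb w}}\le\delta\nrm{\bar{\mb w}}$. By~\eqref{eq:noise}, $\nrm{\bar{\mb w}-\tilde{\mb w}}\le\nrm{\bar{\mb e}}\le\eta\nrm{\bar{\mb w}}$. Hence $\nrm{\mb w_{k_0}}\le(\delta+\eta)\nrm{\bar{\mb w}}$. Since $\nu_{k_0}=a_{k_0}^{-1-p}$ and the $a_k$ are non-decreasing,
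\[
\sigma_{k_0}\omega_{k_0}=(1+\delta)a_{k_0}^2\nrm{\mb w_{k_0}}^2\le(\delta+\eta)^2(1+\delta)a_{k_0}^2\nrm{\bar{\mb w}}^2\le(\delta+\eta)^2Y .
\]
This proves~\eqref{eq:first}, and with it Theorems~\ref{thm:main} and~\ref{thm:K}.

\section{Conclusion}\label{sec:conclusion}

We have determined the worst-case number of OMP iterations under the RIP to first order as $\delta\to0$, and within a factor of four for every $\delta<1$. We have also shown that two selections per iteration are enough to finish in $K$ iterations with a constant RIC. Two questions remain. The exact constant for OMP at a fixed $\delta$ is only known to lie between $\kappa$ and $c(\delta)$. The least $S$ for which $K$ iterations suffice for all $K$ without noise is only known to lie between $\kappa$ and $\lceil320\kappa^2\rceil$, by Theorems~\ref{thm:lower} and~\ref{thm:K}.

\appendices

\section{Proof of Theorem~\ref{thm:stable} and Corollary~\ref{cor:omp}}\label{app:stable}

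\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We use the usual pruning argument, as in~\cite{wkls}. Any $\mb u$ with $\|\mb u-\mb x\|_0\le SN+K$ satisfies
\begin{equation}\label{eq:errres}
\sqrt{1-\delta}\,\nrm{\mb u-\mb x}\le\nrm{\mb y-\bPhi\mb u}+\nrm{\mb v}.
\end{equation}
Taking $\mb u=\hat{\mb x}^N$ and using $\nrm{\mb r^N}\le\nrm{\mb v}/\eta$ gives the first bound.

Let $\tilde{\mb x}$ keep the $K$ largest magnitudes in $\hat{\mb x}^N$. It is at least as close to $\hat{\mb x}^N$ as $\mb x$ is, so $\nrm{\tilde{\mb x}-\mb x}\le2\mu\nrm{\mb v}$. Since $\hat{\mb x}$ is the least squares fit on the same positions and $2K\le SN+K$,
\[
\nrm{\mb y-\bPhi\hat{\mb x}}\le\nrm{\mb y-\bPhi\tilde{\mb x}}\le\big(2\mu\sqrt{1+\delta}+1\big)\nrm{\mb v}.
\]
Now \eqref{eq:errres} with $\mb u=\hat{\mb x}$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omp}]
Suppose that $T\not\subseteq T^N$. The size of $T\cup T^k$ is at most $K\le N$ for $k=0$, is at least $N+1$ for $k=N$, and grows by at most one per iteration. So $|T\cup T^k|=N+1$ for some $k\le N$. The submatrix $\bPhi_{T\cup T^k}$ has RIC at most $\delta$ at every order. Run OMP on this submatrix, making the same first $k$ choices. By Theorem~\ref{thm:main} with $\eta=0$, the residual vanishes after $N$ iterations. The columns are linearly independent, so the $N$ selected indices contain $T$. They also contain $T^k$, which is impossible. Thus $T\subseteq T^N$, and $\hat{\mb x}^N=\mb x$.
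\end{proof}

\section{Proof of Proposition~\ref{prop:rot}}\label{app:rot}

\begin{proof}
As in complex interpolation of operators, we let the exponent be complex. The non-zero entries of $\mb F(\zeta)$ are $(D_{ii}/D_{jj})^\zeta U_{ij}$ with $i\le j$, so $\mb F$ is entire and is bounded on $\operatorname{Re}\zeta\ge0$. The same holds for $\mb F(\zeta)^{-1}=\mb D^\zeta\mb U^{-1}\mb D^{-\zeta}$. On the imaginary axis, $\mb D^\zeta$ is unitary. By the Phragm\'en--Lindel\"of principle, an entire function that is bounded on the right half-plane is bounded there by its supremum on the imaginary axis. Applying this to the bilinear forms of $\mb F$ and $\mb F^{-1}$ gives
\[
\|\mb F(\zeta)\|\le\sqrt{1+\delta},\qquad\|\mb F(\zeta)^{-1}\|\le\frac1{\sqrt{1-\delta}}\qquad(\operatorname{Re}\zeta\ge0).
\]
This proves the first claim.

It also shows that $\mb G=\mb F(\zeta)^*\mb F(\zeta)$ has its eigenvalues in $[1-\delta,1+\delta]$. Hence $\mb G+(1-\delta^2)\mb G^{-1}\preceq2\mb I$, as in the standard proof of the Kantorovich inequality. Define the analytic vector functions
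\[
\mb f(\zeta)=\mb F(\zeta)\mb z,\qquad\tilde{\mb f}(\zeta)=(\mb F(\zeta)^{-1})'\mb z,
\]
where the transpose is taken without conjugation. Since $\mb z$ is real, $\nrm{\mb f}^2=\mb z'\mb G\mb z$ and $\nrm{\tilde{\mb f}}^2=\mb z'\mb G^{-1}\mb z$. Therefore
\begin{equation}\label{eq:kant}
\nrm{\mb f(\zeta)}^2+(1-\delta^2)\nrm{\tilde{\mb f}(\zeta)}^2\le2\nrm{\mb z}^2\qquad(\operatorname{Re}\zeta\ge0).
\end{equation}

Fix a real $\tau>0$ and substitute $\zeta=\tau\frac{1+\gamma}{1-\gamma}$ with $|\gamma|<1$. The Taylor series of $\mb f$ in $\gamma$ begins with $\mb f(\tau)+2\tau\dot{\mb f}(\tau)\gamma$, where $\dot{\mb f}=d\mb f/d\zeta$. Average \eqref{eq:kant} over a circle $|\gamma|=\varrho$, apply Parseval's identity, and let $\varrho\uparrow1$. Keeping two Taylor coefficients of $\mb f$ and one of $\tilde{\mb f}$, we get
\begin{align*}
\nrm{\mb f(\tau)}^2+4\tau^2\nrm{\dot{\mb f}(\tau)}^2+(1-\delta^2)\nrm{\tilde{\mb f}(\tau)}^2
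&\le2\nrm{\mb z}^2=2\langle\mb f(\tau),\tilde{\mb f}(\tau)\rangle\\
&\le\frac{\nrm{\mb f(\tau)}^2}{1-\delta^2}+(1-\delta^2)\nrm{\tilde{\mb f}(\tau)}^2 .
\end{align*}
After cancellation, this reads
\[
\frac{\nrm{\dot{\mb f}(\tau)}}{\nrm{\mb f(\tau)}}\le\frac{\delta}{2\tau\sqrt{1-\delta^2}} .
\]
The left side bounds the speed of the curve $\mb f(\tau)/\nrm{\mb f(\tau)}$ on the unit sphere. Integration over $1\le\tau\le t$ proves the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
We construct a triangular matrix on which gOMP selects almost all columns from left to right, although only about a fraction $1/\kappa$ of them belong to the support. The construction uses the matrix with off-diagonal entries $1/(i-j)$, which has bounded norm while its triangular part does not. This is the classical example in the theory of triangular truncation; see~\cite{kp}. The notation below is local to this appendix.

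\vspace{1mm}
\noindent\textbf{1) Construction:}
Choose positive multiples $P_0<P$ of $S$ with $c'<P/P_0<\kappa$. Split $\{1,\dots,P\}$ into a set $V$ of size $P_0$ and its complement $W$. Let $\mb a$ and $\mb b$ be the indicator vectors of $V$ and $W$, scaled to unit norm. For a large integer $L$, put
\[
\rho=2^{-1/(2L)},\qquad H=\sum_{l=1}^L\frac{\rho^l}{l},\qquad
\psi_l=\begin{cases}1/(lH),&1\le l\le L,\\0,&\text{otherwise.}\end{cases}
\]
Then $H\to\infty$ as $L\to\infty$, and
\begin{equation}\label{eq:psi}
\sum_l\psi_l\rho^l=1,\qquad\sum_l\psi_l\le\sum_l\psi_l\rho^{-l}\le\rho^{-2L}=2 .
\end{equation}
Let $\mb d\in\mathcal R^P$ equal $1$ on $W$ and $\sqrt\rho$ on $V$. Write $\mb d=\nrm{\mb d}(\cos\varphi\,\mb a+\sin\varphi\,\mb b)$ with $0<\varphi<\pi/2$, so that $\cos^2\varphi\to P_0/P$ as $L\to\infty$. Define
\[
\mb E=\sin\varphi\cos\varphi\,(\mb b\mb a'-\mb a\mb b')-\sin^2\varphi\,(\mb a\mb a'+\mb b\mb b'),\qquad
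\bxi=\frac{\nrm{\mb d}}{\cos\varphi}\,\mb a .
\]
Then $\|\mb E\|=\sin\varphi\le1$ and $(\mb I+\mb E)\bxi=\mb d$.

Let $J=\lfloor K/P_0\rfloor$, and let $\mb\Psi$ be the $J\times J$ matrix with $\Psi_{ji}=\psi_{i-j}$. Viewing $\mathcal R^{JP}$ as $J$ groups of $P$ coordinates, set
\[
\mb A=\mb I+\mb\Psi\otimes\mb E,\qquad\mb x=(\rho^j\bxi)_{j=1}^J,\qquad\mb y=\mb A\mb x .
\]
The matrix $\mb A$ is upper triangular with identity diagonal blocks, and $\mb x$ is $K$-sparse. By~\eqref{eq:psi}, the groups of $\mb y$ satisfy
\begin{equation}\label{eq:y}
\mb y_j=\rho^j\mb d\quad(j\le J-L),\qquad\nrm{\mb y_j}\le2\rho^j\nrm{\bxi}\quad(j\le J).
\end{equation}

\vspace{1mm}
\noindent\textbf{2) Singular values:}
For $0<|t|\le\pi$, let
\[
\hat\psi(t)=\sum_l\psi_le^{\mathrm ilt},\qquad\chi(t)=\sum_{l\le1/|t|}\psi_l\cos(lt).
\]
The function $\chi$ is even and takes values in $[0,2]$. The terms of $\hat\psi(t)$ with $l\le1/|t|$ have total imaginary part at most $1/H$ in magnitude, because $|\sin(lt)|\le l|t|$. By summation by parts, the remaining terms have a sum of modulus at most $|t|/(H|\sin(t/2)|)\le\pi/H$. Hence $|\hat\psi-\chi|\le5/H$.

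Let $\mb X$ be the $J\times J$ Toeplitz matrix with symbol $\chi$. It is real and symmetric with eigenvalues in $[0,2]$. The norm of a Toeplitz matrix is at most the supremum of the modulus of its symbol, so $\|\mb\Psi-\mb X\|\le5/H$.

The matrix $\mb I+\mb X\otimes\mb E$ is orthogonally similar to a direct sum of matrices $\mb I+\tau\mb E$ with $\tau\in[0,2]$. Each squared singular value of $\mb I+\tau\mb E$ equals $1$ or
\[
(1-\tau\sin^2\varphi)^2+\tau^2\sin^2\varphi\cos^2\varphi=\cos^2\varphi+(1-\tau)^2\sin^2\varphi\in[\cos^2\varphi,1].
\]
Thus the singular values of $\mb A$ lie in $[\cos\varphi-5/H,\,1+5/H]$ for every $J$. As $L\to\infty$, the squared ratio of the endpoints tends to $P/P_0<\kappa$. We may therefore fix $L$, independently of $J$, so that some positive multiple $\bPhi$ of $\mb A$ has all its squared singular values in $[1-\delta,1+\delta]$. Scaling does not affect the selections, so we follow gOMP on $(\mb A,\mb y)$.

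\vspace{1mm}
\noindent\textbf{3) Selected indices:}
Fix $J_0>L$, independently of $J$, with $6\nrm{\bxi}\rho^{J_0-L}\le\rho$. We claim that for $k=1,\dots,J-J_0$ in turn, gOMP selects all $W$-coordinates of group $k$ and then all $V$-coordinates of group $k$.

Suppose that the selections so far agree with the claim, and that group $k\le J-J_0$ is the first one not exhausted. Let $R$ be its set of unselected coordinates, and let $t_V$ and $t_W$ be the fractions of $V$ and $W$ that lie in $R$. Either $t_V=1$ or $t_W=0$, so $t_W\le t_V$. Let $\mb d^R$ be $\mb d$ with the entries outside $R$ set to zero. From $\mb a'\mb d^R=t_V\nrm{\mb d}\cos\varphi$ and $\mb b'\mb d^R=t_W\nrm{\mb d}\sin\varphi$, we compute
\[
(\mb E'\mb d^R)_i=\begin{cases}-(t_V-t_W)\sin^2\varphi\;d_i,&i\in V,\\-(t_V\cos^2\varphi+t_W\sin^2\varphi)\,d_i,&i\in W.\end{cases}
\]
Hence $-\mb d\le\mb E'\mb d^R\le\mb 0$ entrywise. The case $t_V=t_W=1$ gives the same bounds for $\mb E'\mb d$.

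The selected columns span the coordinate subspace with the same indices. So the residual $\mb r$ is $\mb y$ with the selected coordinates set to zero, and the correlations in group $i$ are
\[
(\mb A'\mb r)_i=\mb r_i+\sum_{k\le j<i}\psi_{i-j}\mb E'\mb r_j .
\]
We evaluate them using \eqref{eq:psi} and~\eqref{eq:y}.
\begin{itemize}
\item For $i=k$, they equal $\rho^k$ on $R\cap W$ and $\rho^{k+1/2}$ on $R\cap V$.
\item For $k<i\le J-L$, they lie entrywise between $\rho^i(1-\sum_l\psi_l\rho^{-l})\mb d\ge-\rho^i\mb d$ and $\rho^i\mb d$. Their magnitudes are thus at most $\rho^{k+1}$.
\item For $i>J-L$, their magnitudes are at most $2\rho^i\nrm{\bxi}(1+\sum_l\psi_l\rho^{-l})\le6\nrm{\bxi}\rho^{J-L}\le\rho^{k+1}$.
\end{itemize}
Both $|R\cap W|$ and $|R\cap V|$ are multiples of $S$. The next $S$ indices therefore come from $R\cap W$ if this set is non-empty, and from $R\cap V$ otherwise. The claim follows by induction.

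After $(J-J_0)P/S$ iterations, the last group of the residual is still $\rho^J\bxi\ne\mb 0$. Since $J=\lfloor K/P_0\rfloor$ and $P/P_0>c'$, this number of iterations exceeds $c'K/S$ for all large $K$.
\end{proof}

\end{document}
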